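# Graceful exit and entropy production in causal Brans–Dicke inflation with arbitrary curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Brans–Dicke gravity coupled to a radiation fluid whose bulk viscous pressure obeys the full Israel–Stewart equation. No symmetry is assumed, and space may be any closed oriented three-manifold. The initial inhomogeneities may have arbitrary amplitude, provided their wavelength is long compared with the Hubble radius, and the fluid may start in local thermal equilibrium. We prove that every such universe enters power-law inflation and leaves it without reheating. It then remains close to a flat radiation universe almost until horizon re-entry. The condition on the wavelength does not depend on the number of e-folds, and the fluid is causal throughout. We also obtain an asymptotic formula for the total entropy produced.

## I. Introduction

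The observable universe is nearly flat and homogeneous, and it holds an entropy of order $10^{88}$. Inflation usually accounts for these facts in two steps: an accelerated expansion, followed by reheating. A bulk viscous fluid might do both at once, since the stress that drives the acceleration also generates entropy. This idea has been examined in the causal theory of Israel and Stewart [1] by Maartens [2] and Zimdahl [3], among others. Flat viscous solutions of Brans–Dicke (BD) theory were found in [4,5].

Peña, Cataldo and del Campo [6] obtained a curved BD model with power-law viscous inflation, and argued that it yields the observed entropy without reheating. Their model is a single Friedmann–Robertson–Walker (FRW) solution. Its curvature is cancelled by a tuned quintessence field and a tuned BD potential. It never stops inflating, so the exit time is inserted by hand. Moreover, its relaxation time violates the nonlinear causality condition later found by Bemfica, Disconzi and Noronha [7], as we show in Sec. III.

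Causality and local well-posedness far from equilibrium are now understood [7,8]. Transitions from viscous inflation to radiation have been described for flat FRW models in general relativity. Zimdahl [3] did so for a prescribed particle production rate, and Pai and Mathew [9] did so numerically for a nonlinearly causal fluid. Without symmetry, scalar-field inflation that lasts forever is stable against small perturbations [10,11]. Studies of the exit have relied on homogeneity [12] or on formal gradient expansions [13]. We know of no proof that an inhomogeneous viscous universe starts inflating, stops, and settles into a long radiation era.

In this paper we give such a proof, with no quintessence and no potential. The main result is the Theorem of Sec. V, together with the entropy formula (24). The proof has three ingredients:

- a Lyapunov function that makes the inflationary solution a global attractor of the homogeneous equations;
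- estimates for spatial gradients that are uniform in the duration of inflation;
- control of the relaxation term, which becomes stiff in the radiation era.

We borrow the frame formulation of Fournodavlos and Smulevici [14]. We also use an idea from the theory of stable big bang formation [15]: sharp pointwise bounds are interpolated with rough bounds on very high derivatives.

## II. The field equations

We take the action
$$
\mathcal A=\int d^4x\sqrt{-g}\,\Big[\frac1{16\pi}\Big(\Phi R-\frac{\omega}{\Phi}(\partial\Phi)^2\Big)+\mathcal L_M\Big],
$$
with $\omega\ge4$, and a fluid with
$$
T_{\mu\nu}=(\rho+p+\Pi)u_\mu u_\nu+(p+\Pi)g_{\mu\nu},\qquad p=\rho/3,\qquad T\propto\rho^{1/4}.
$$
Here $T$ is the temperature and $\Pi$ is the bulk viscous pressure. We define
$$
y=-\frac{3\Pi}{4\rho},\qquad \Phi=8\pi e^{2\psi},\qquad b=\frac{2}{2\omega+3}\le\frac2{11}.
$$
The Einstein frame is given by $\tilde g=e^{2\psi}g$, $\tilde u=e^{-\psi}u$, $\tilde\rho=e^{-4\psi}\rho$ and $\tilde T=e^{-\psi}T$. In this frame the field equations read
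$$
\tilde G_{\mu\nu}=e^{-2\psi}T_{\mu\nu}+\frac4b\Big(\partial_\mu\psi\,\partial_\nu\psi-\tfrac12\tilde g_{\mu\nu}(\partial\psi)^2\Big),\qquad \tilde\Box\psi=-b\tilde\rho y. \tag{1}
$$

We use Gaussian coordinates, $\tilde g=-dt^2+g_t$, and a parallelly propagated orthonormal frame $e_0=\partial_t,\ e_a$. We write
$$
K_{ab}=\tilde g(\tilde\nabla_{e_a}e_0,e_b)=H\delta_{ab}+\sigma_{ab},\qquad \Gamma_{abc}=\tilde g(\tilde\nabla_{e_a}e_b,e_c),\qquad \tilde u=u^0e_0+v_ae_a,
$$
where $\sigma$ is traceless.

## III. Transport equation for bulk viscosity

Let $\theta=\nabla_\mu u^\mu$, and let a dot denote $u^\mu\nabla_\mu$. The full Israel–Stewart equation is
$$
\tau\dot\Pi+\Pi=-\xi\theta-\tfrac12\tau\Pi\Big(\theta+\frac{\dot\tau}\tau-\frac{\dot\xi}\xi-\frac{\dot T}T\Big). \tag{2}
$$
As in [6], we take $c_b^2=3\xi/(4\rho\tau)$ to be constant. Put $\mathbf x=(\ln T,y)$, and let $D_\mu$ be the gradient orthogonal to $u$. Then (2) and the conservation laws become
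$$
\dot{\mathbf x}+\mathbf a\,\theta=(0,-y/\tau),\qquad (1-y)\dot u_\mu+\mathbf b\cdot D_\mu\mathbf x=0, \tag{3}
$$
where
$$
\mathbf a=\big(\tfrac13(1-y),\ \tfrac12y^2-c_b^2\big),\qquad \mathbf b=(1-4y,\,-1).
$$
The equation for $y$ also appears in [3]. Signals propagate relative to the fluid with squared speed
$$
c_f^2=\frac{\mathbf a\cdot\mathbf b}{1-y}=\frac56(1-y)+\frac{c_b^2-\frac12}{1-y}. \tag{4}
$$
Causality and hyperbolicity require $0\le c_f^2\le1$ [7].

The choice $\tau=\xi/\rho$ made in [6] means $c_b^2=3/4$. The solution found there has $a\propto t_J^N$ in Jordan proper time $t_J$, with $\xi\propto\rho^m$, $m<1/2$ and $1-y=1/[4N(1-m)]$. Therefore $c_f^2>N(1-m)$. Sixty e-folds in three decades of time require $N>8$, and so $c_f^2>4$.

By (4), only $c_b^2=1/2$ remains admissible as $y\to1$. We therefore take
$$
\xi=\tfrac23\rho\tau,\qquad -\tfrac15<y<1,\qquad 0<c_f^2=\tfrac56(1-y)<1 .
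$$
The Israel–Stewart entropy current is then positive and obeys the second law exactly:
$$
S^\mu=\Big(\frac{4\rho}{3T}-\frac{\tau\Pi^2}{2\xi T}\Big)u^\mu=\frac{4\rho}{3T}(1-y^2)u^\mu,\qquad \nabla_\mu S^\mu=\frac{\Pi^2}{\xi T}. \tag{5}
$$

For the relaxation time we assume
$$
\tau=\alpha\rho_*^{m-1}\varphi(\rho/\rho_*),\qquad m<\tfrac12 . \tag{6}
$$
Here $\varphi$ is any smooth positive function that equals $x^{m-1}$ for $x\ge1$ and is constant for $x\le1/2$. Thus the power law $\tau=\alpha\rho^{m-1}$ of [6] holds above the density $\rho_*$, and $\tau$ saturates below it. We fix $\omega,m,\alpha,\varphi$ and treat $\rho_*$ as a small parameter.

In the Einstein frame, with $\tilde{\mathbf x}=(\ln\tilde T,y)$, Eqs. (3) become
$$
\begin{aligned}
\tilde u^\mu\partial_\mu\tilde{\mathbf x}+\mathbf a\,\tilde\theta&=-\big(y,\tfrac32(1-y^2)\big)\,\tilde u^\mu\partial_\mu\psi-(0,\ e^{-\psi}y/\tau),\\
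(1-y)\,\tilde u^\nu\tilde\nabla_\nu\tilde u_\mu+\mathbf b\cdot\tilde D_\mu\tilde{\mathbf x}&=3y\tilde D_\mu\psi .
\end{aligned}\tag{7}
$$

To symmetrize (7), choose a smooth symmetric positive matrix $\mathsf M(y)$ with $\mathsf M\mathbf a=\mathbf b$. One choice is $\mathbf b\mathbf b^T/(\mathbf a\cdot\mathbf b)+\mathbf a^\perp\mathbf a^{\perp T}$. For $y<1/4$, another is
$$
\mathrm{diag}\Big(\frac{3(1-4y)}{1-y},\ \frac2{1-y^2}\Big).
$$
The admissible matrices form a convex set, so we can arrange that $\mathsf M$ is this diagonal matrix for $|y|\le1/8$.

Multiply the first line of (7) by $\mathsf M$, and contract the second with $\partial\tilde u^\mu/\partial v_a$. The resulting system is symmetric, with energy form
$$
u^0\big[\delta\mathbf x\cdot\mathsf M\delta\mathbf x+(1-y)\,\delta\tilde u\cdot\delta\tilde u\big]+2(\mathbf b\cdot\delta\mathbf x)\,\delta u^0 .
$$
We have $(\mathbf b\cdot\delta\mathbf x)^2\le(\mathbf a\cdot\mathbf b)\,\delta\mathbf x\cdot\mathsf M\delta\mathbf x$ and $(\delta u^0)^2\le|v|^2\,\delta\tilde u\cdot\delta\tilde u$. The last term is therefore at most $c_f|v|$ times the bracket in absolute value. Since $c_f|v|<u^0$, the form is positive.

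## IV. Characteristics of the model

### A. The inflationary attractor

Consider first Bianchi I solutions with $v=0$. Define
$$
h=tH,\qquad \Sigma=\frac{\sigma}{\sqrt6H},\qquad z=\frac{\partial_t\psi}{bH},\qquad G=\frac{e^{-\psi}}{\tau H},
$$
$$
\Omega=1-\tfrac23bz^2-|\Sigma|^2,\qquad j=3y-(1+2y)z .
$$
The Hamiltonian constraint says $\tilde\rho=3H^2\Omega$. Let a prime denote $H^{-1}\partial_t$, and put $\epsilon=-H'/H=3-(1+2y)\Omega$. Equations (1) and (7) give
$$
\begin{gathered}
\Sigma'=-(1+2y)\Omega\Sigma,\qquad z'=\Omega j,\qquad \psi'=bz,\\
y'=\tfrac32(1-bz)(1-y^2)-Gy,\qquad t\partial_th=h(1-\epsilon h).
\end{gathered}\tag{8}
$$
We also have
$$
G/\sqrt\Omega=\sqrt3\,e^\psi/(\tau\sqrt\rho),\qquad(\ln\rho)'=-4(1-y)(1-bz).\tag{9}
$$
For $\tau=\alpha\rho^{m-1}$ the system therefore closes with
$$
\big(\ln(G/\sqrt\Omega)\big)'=bz-2(1-2m)(1-y)(1-bz). \tag{10}
$$
The condition $\Omega>0$ implies $|bz|<\sqrt{3/11}$.

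Put
$$
z_0(y)=\frac{3y}{1+2y},\qquad F(y)=\frac{bz_0}{1-bz_0}-2(1-2m)(1-y).
$$
On $[0,1]$ we have $F'>0$ and $F(0)<0<F(1)$, so $F$ has a single zero $y_*$. This zero defines a fixed point with $\Sigma=0$ and $z=z_0(y_*)$.

In the Jordan frame the fixed point is the solution
$$
a\propto t_J^N,\qquad \Phi\propto t_J^{\ell},\qquad \rho\propto t_J^{-1/(1-m)},\qquad \ell=\frac{1-2m}{1-m},\qquad y_*=1-\frac1{4N(1-m)} .
$$
The condition $F(y_*)=0$ makes $N$ the larger root of
$$
6N(2N-1)=\omega\ell\,(6N+\ell-2).
$$
Hence $N>1$ exactly when
$$
\omega\,\ell(\ell+4)>6, \tag{11}
$$
which we assume from now on. For example, $m=0$ satisfies (11) for all $\omega\ge4$, and gives $N\simeq\omega/2$ for large $\omega$. At the fixed point,
$$
h=1+\beta,\qquad \beta=\frac{2(N-1)}{2+\ell}>0 .
$$

**Lemma 1.** *Every solution of (8) and (10) that starts with $h,\Omega,G>0$ and $-1/5<y<1$ converges to this fixed point in the variables $(h,\Sigma,z,y,G)$. All eigenvalues of the linearization there have negative real part.*

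*Proof.* We have
$$
(\ln\Omega)'=2+4y(1-bz)-2(1+2y)\Omega .
$$
So $\ln\Omega$ and $\ln G$ have bounded derivatives, and the solution is global to the future. The variable $y$ enters $(0,1)$ and stays there. From then on $(\ln\Omega)'\ge2-6\Omega$, so $\Omega$ is bounded below and $\Sigma$ decays exponentially.

Since $j=(1+2y)(z_0-z)$ with $z_0\in[0,1]$, the distance from $z$ to $[0,1]$ tends to zero. Thus $\liminf\Omega\ge29/33$.

Now use the Jordan e-fold time $n$, with $dn=(1-bz)H\,dt$, and put
$$
r=\operatorname{artanh}y,\qquad E=\frac{Gy}{(1-y^2)(1-bz)},\qquad \nu=\frac{dr}{dn}=\frac32-E .
$$
Differentiation gives
$$
\frac{d\ln E}{dn}=\Big(y+\frac1y\Big)\nu+F(y)+\mathcal R,\qquad 
\frac{dj}{dn}=(3-2z)(1-y^2)\nu-\frac{(1+2y)\Omega}{1-bz}\,j,\tag{12}
$$
where
$$
\mathcal R=\frac{bj}{1-bz}\Big[\frac{\Omega}{1-bz}-\frac{2z}3-\frac1{(1+2y)(1-bz_0)}\Big]+\frac{(1+2y)|\Sigma|^2}{1-bz}.
$$
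For $z\in[0,1]$, the coefficient of $j$ in $\mathcal R$ is at most $\frac29\cdot\frac{17}9<0.45$ in absolute value.

Consider the function
$$
L=\int_{r_*}^rF\,dr+E-\tfrac32\ln E+\frac{j^2}{12}.
$$
At late times $|3-2z|/6\le0.55$ and $(1+2y)\Omega/[6(1-bz)]\ge1/7$. Using also $y+1/y\ge2$, we find
$$
\frac{dL}{dn}\le-2\nu^2+|\nu j|-\frac{j^2}7+C|\nu||\Sigma|^2\le-c(\nu^2+j^2)+C|\Sigma|^4 \tag{13}
$$
for some $c>0$, because $1<8/7$.

As $L$ is bounded below, it follows that $L$ is bounded and $\int(\nu^2+j^2)\,dn<\infty$. Hence $E$ stays in a compact subset of $(0,\infty)$, and $y$ stays away from $1$. Then $dj/dn$ is bounded, so $j\to0$.

By (10) we now have $d\ln(G/\sqrt\Omega)/dn=F(y)+o(1)$, which is eventually negative whenever $y\le y_*/2$. Since $E$ is bounded, a large $G$ forces a small $y$. Thus $G$ is bounded, $y$ stays away from $0$, and the orbit is precompact.

Both $\nu$ and $d\nu/dn$ are then uniformly continuous, so both tend to zero. Equation (12) gives $F(y)\to0$. Finally, $t\partial_t(1/h)=\epsilon-1/h$ gives the convergence of $h$.

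For the last assertion, set $\Sigma=0$ and use $(r,\nu,j)$ as coordinates. Then $L$ has a nondegenerate minimum at the fixed point, and (13) passes to the quadratic parts. By (12), a linearized solution with $\nu\equiv j\equiv0$ vanishes. LaSalle's principle gives asymptotic stability of this linear block. The variables $\Sigma$ and $h$ add the eigenvalues $-(1+2y_*)\Omega h$ and $-1$ with respect to $\ln t$. ∎

### B. The exit

Let a bar denote the flat FRW solution that equals the power law until $\rho$ reaches $\rho_*$. This happens at the time
$$
t_*\propto\rho_*^{-(3-4m)/2}.
$$
We put $s=\ln(t/t_*)$ and $\mathcal G=hG=te^{-\psi}/\tau$.

The field equations are invariant under
$$
\tilde g\to\lambda^2\tilde g,\qquad \psi\to\psi+\frac{1-2m}{3-4m}\ln\lambda,\qquad \tilde\rho\to\lambda^{-2}\tilde\rho,\qquad \rho_*\to\lambda^{-2/(3-4m)}\rho_* .
$$
Therefore $\bar h,\bar z,\bar y,\bar{\mathcal G}$ and $\bar\rho/\rho_*$ are functions of $s$ that do not depend on $\rho_*$.

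For $s\ge0$, the conditions $\bar z\in[0,1]$ and $\bar y\in(0,1)$ persist. So $\bar\Omega\ge29/33$, $\bar\psi$ increases, $\bar\rho$ decreases, and $\tau$ is bounded. By (9), $\bar G$ is bounded below, which keeps $\bar y$ away from $1$. Then (9) shows that $\bar\rho$ decays and $\bar G$ grows, both exponentially in the number of e-folds.

By (8), $\bar y$ and $\bar z$ then decay exponentially, $\bar\psi$ converges, and $\epsilon\to2$. Since $\tau$ is eventually constant, we conclude that for $s\ge0$
$$
\bar{\mathcal G}\asymp e^s,\qquad \bar y=O(e^{-s}),\qquad |\bar z|+|\bar h-\tfrac12|=O(e^{-cs}). \tag{14}
$$
This is a radiation universe with a constant gravitational coupling.

## V. Curvature and inhomogeneity

### A. The main result

Let $\mathcal M$ be any closed oriented three-manifold. It carries a global frame $X_i$. We fix one, use it to define norms, and let $\partial$ stand for the derivatives $X_i$. We start the evolution at $t=1$ and write
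$$
e_a=\frac\delta t\,f_a^{\,i}X_i .
$$
The constant $\delta$ measures the initial ratio of the Hubble radius to the wavelength of the inhomogeneities.

We call smooth data that satisfy the constraints *$(B,\delta)$-data of order $k$* if:

- the $C^{k+1}$ norms of $f,\ f^{-1},\ K_{ab},\ \psi,\ \partial_t\psi,\ \ln\rho,\ y,\ v$ are at most $B$;
- $H\ge1/B$ and $-\frac15+\frac1B\le y\le1-\frac1B$.

Such data are plentiful. Choose $f,K,\psi,\partial_t\psi$ and $y$ freely, subject to $H>0$, $\Omega>0$ and $-1/5<y<1$. The constraints then prescribe the energy density and an $O(\delta)$ momentum density of the fluid. For small $\delta$, the inverse function theorem determines $\rho$ and $v$ from these. In particular, every conformal three-geometry is allowed, and so is local thermal equilibrium, $y\equiv0$.

With $\hat\psi=\psi-\bar\psi$, we collect the unknowns into
$$
U=\big(f,\ tK,\ t\Gamma,\ te_0\psi,\ te_a\psi,\ \hat\psi,\ \ln(t^2\tilde\rho),\ y,\ v\big).
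$$
Let $\bar U(s)$ be the solution of Sec. IV B, with $\bar f=0$.

**Theorem.** *Assume $\omega\ge4$, (6) and (11), and let $0<\eta<1$. There exist $k$ and $\kappa>0$ with the following property. For every $B$ there are $\delta_0,\rho_0,C>0$ such that, if $\delta\le\delta_0$ and $\rho_*\le\rho_0$, all $(B,\delta)$-data of order $k$ have a smooth development on*
$$
1\le t\le t_1=t_*^{\,1+2\beta(1-\eta)} .
$$
*Throughout this development $0<c_f^2<1$, and*
$$
|U-\bar U|+\frac t{t_*}|y-\bar y|\le Ct^{-\kappa},\qquad |\partial U|\le Ct^{-\kappa/2}. \tag{15}
$$

The essential point is that $\delta_0$ and $C$ do not depend on $\rho_*$. The same data can therefore inflate for arbitrarily many e-folds and still exit.

The comoving Hubble radius shrinks by a factor of order $t_*^\beta$ during inflation. By the time $t_1$ it has grown back by a factor of order $t_*^{\beta(1-\eta)}$. The Theorem thus covers all but a fraction $\eta$ of the radiation e-folds that precede horizon re-entry.

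### B. The evolution system

The frame obeys $\partial_te_a=-K_{ab}e_b$. Following [14], we add the Hamiltonian constraint to the equation for $K$, and the momentum constraint to the equation for $\Gamma$. Up to undifferentiated terms, this gives
$$
\begin{aligned}
\partial_tK_{ab}&\simeq e_{(a}\Gamma_{|c|b)c}-e_c\Gamma_{(ab)c}-\delta_{ab}\,e_c\Gamma_{dcd},\\
\partial_t\Gamma_{abc}&\simeq e_bK_{ca}-e_cK_{ba}+\delta_{ac}\mathcal C_b-\delta_{ab}\mathcal C_c ,
\end{aligned}
$$
where $\mathcal C_b=e_cK_{cb}-e_bK_{cc}$. The matter enters only through undifferentiated terms. This system is symmetric, because
$$
K_{ab}\partial_tK_{ab}+\tfrac12\Gamma_{abc}\partial_t\Gamma_{abc}\simeq e_c\big(K_{cb}\Gamma_{dbd}-K_{ab}\Gamma_{abc}-K_{aa}\Gamma_{dcd}\big).
$$

The wave equation for $\psi$ is a symmetric system for $(e_0\psi,e_a\psi)$. The fluid was treated in Sec. III. Altogether,
$$
\partial_sU+\delta A^i(U)X_iU=\mathcal F(s,U)-\mathcal G\,y\,\mathbf l(U). \tag{16}
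$$
This system has the following properties.

- The coefficients are smooth, and $A^i$ is linear in $f$. The function $\mathcal F$ depends explicitly on $s$ only through the bounded term $\partial_s\bar\psi$.
- There is a positive symmetric matrix $P(U)$ such that every $PA^i$ is symmetric.
- For $|y|\le1/8$, the vector $P\mathbf l$ is a positive multiple of the unit vector in the $y$ direction. In particular, the $y$ component of $\mathbf l$ is positive there.
- We have $\mathcal G=\bar{\mathcal G}e^{-\hat\psi}\varphi(\bar\rho/\rho_*)/\varphi(\rho/\rho_*)$. So (16) does not contain $\rho_*$, which enters only through the initial time $s_0=-\ln t_*$.

We use the standard local theory. The Einstein equations, coupled to a scalar field and to causal symmetric hyperbolic matter, have a unique smooth local development for smooth constrained data [7,16]. Equation (16) is needed only for a priori estimates.

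Suppose that $U$ stays in a compact subset of its domain and is bounded in $C^1$ on a finite interval. Then the usual energy estimates for (16) bound all its Sobolev norms. The frame stays invertible, since it solves a linear equation, and so the development continues.

We now assume, for a constant $\Lambda\ge1$, that
$$
|\partial U|\le\Lambda t^{-\kappa/2} \tag{17}
$$
on an initial subinterval of $[1,t_1]$. We shall improve this bound. Constants $C$ below may depend on $B$, but never on $\Lambda$, $\delta$ or $\rho_*$.

### C. Estimates along the normal curves

**Lemma 2.** *There is a $\kappa>0$, independent of $B$ and $k$, with the following property. If $\delta\Lambda$ and $\rho_*$ are small, then (17) implies the first bound in (15), and $U$ stays in a fixed compact subset of its domain.*

*Proof.* We argue by continuity along each normal curve. Constants are computed on a compact set, in whose interior the estimates below keep $U$. Put
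$$
\Delta=|t\Gamma|+\delta|f||\partial U| .
$$
Then $te_a\psi$ and $t^2\,{}^{(3)}\!R_{ab}$ are $O(\Delta)$. The two constraints give
$$
v=O(\Delta),\qquad t^2\tilde\rho=3h^2\Omega+O(\Delta).
$$
Consequently $Y=(h,\Sigma,z,y,\hat\psi)$ obeys the homogeneous equations (8), written in the time $s$, with errors $O(\Delta)$. The equation for $y$ has the further error $O(\Delta\mathcal G|y|)$.

The unmodified equation for the connection is
$$
\partial_t\Gamma_{abc}=-K_{ad}\Gamma_{dbc}+\nabla_bK_{ca}-\nabla_cK_{ba},
$$
where $\nabla$ is the connection of $g_t$. Its last two terms contain $\Gamma$ only when multiplied by $\sigma$. Therefore
$$
\partial_s|f|\le(1-h+C|\Sigma|)|f|,\qquad \partial_s|t\Gamma|\le(1-h+C|\Sigma|)|t\Gamma|+C\delta|f||\partial U| .
$$
Initially $\Gamma=O(\delta)$. Using (17), we obtain
$$
|f|\le Cw,\qquad \Delta\le C\delta\Lambda w,\qquad w=\exp\int_{s_0}^s(1-h+C|\Sigma|)\,ds . \tag{18}
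$$

Fix a large $s_c$ that depends only on $\bar U$. We require that, for $U$ near $\bar U$, we have $\rho\ge\rho_*$ when $s\le-s_c$ and $\rho\le\rho_*/2$ when $s\ge s_c$.

*Onset and inflation.* The initial values of $Y$ lie in a compact subset of the basin described in Lemma 1. The homogeneous orbits starting from them therefore reach a prescribed small neighbourhood of the fixed point within a common span of $s$. On this span $\rho\ge\rho_*$ if $\rho_*$ is small, and $\Delta=O(\delta\Lambda)$. So $Y$ also reaches the neighbourhood.

Inside the neighbourhood, $1-h+C|\Sigma|\le-\beta/2$, and hence $\Delta\le C\delta\Lambda t^{-\beta/2}$. The linearization is stable by Lemma 1. It follows that $Y$ stays in the neighbourhood up to $s=-s_c$, with
$$
|Y-\bar Y|\le Ct^{-\kappa_0},\qquad w\le Ct^{-\beta}.
$$
Here $\kappa_0\in(0,\beta/2)$ depends only on the fixed point. The second bound follows from the first.

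*Exit.* On the fixed interval $|s|\le s_c$, Gronwall's inequality gives $|Y-\bar Y|\le Ct_*^{-\kappa_0}$ and $w\le Ct_*^{-\beta}$.

*Radiation era.* For $s\ge s_c$ we have $\mathcal G=\bar{\mathcal G}e^{-\hat\psi}$. Let hats denote differences from the barred values, and put $\kappa_1=\min(\kappa_0,\beta\eta)$. Suppose provisionally that
$$
|Y-\bar Y|+e^s|\hat y|\le t_*^{-\kappa_1/2}. \tag{19}
$$
Since $s\le2\beta(1-\eta)\ln t_*$, Eqs. (14) and (19) give $w\le Ct_*^{-\beta}e^{s/2}$. Thus $w$, $\Delta$ and $\int\Delta\,ds$ are all $O(t_*^{-\beta\eta})$.

Subtracting the barred equations and using (14), we find
$$
\begin{aligned}
\partial_s|\hat\psi|&\le C(|\hat z|+e^{-cs}|\hat h|),\\
\partial_s|\hat h|&\le-\tfrac12|\hat h|+C(|\hat z|+|\Sigma|+|\hat y|+\Delta),\\
\partial_s|\hat z|&\le-\tfrac14|\hat z|+C(|\Sigma|+|\hat y|+e^{-cs}|\hat h|+\Delta),\\
\partial_s|\Sigma|&\le-\tfrac14|\Sigma|+C\Delta,\\
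\partial_s|\hat y|&\le-ce^s|\hat y|+C(|\hat\psi|+|\hat h|+|\hat z|+|\Sigma|+\Delta).
\end{aligned}
$$
The constants in these five inequalities depend only on $\bar U$. Put
$$
Q=|\hat\psi|+|\hat h|+C_1|\hat z|+C_2|\Sigma|+e^{-s/2}|\hat y| ,
$$
and choose $C_1$, $C_2$ and $s_c$ large, in that order. Then, for some $c>0$,
$$
\partial_sQ\le Ce^{-cs}Q+C\Delta ,
$$
so $Q\le Ct_*^{-\kappa_1}$. The last of the five inequalities then gives $e^s|\hat y|\le Ct_*^{-\kappa_1}$. For small $\rho_*$ these bounds improve (19), which therefore holds throughout.

The remaining components of $U$ are controlled by (18) and the constraints. Since $t\le t_*^{1+2\beta}$, the lemma holds with $\kappa=\kappa_1/(1+2\beta)$. ∎

### D. Estimates for the gradients

Let $V=U-\bar U$, and define
$$
\mathcal E^2=\sum_{|I|\le k}\int_{\mathcal M}X^IV\cdot P(U)X^IV ,
$$
which is equivalent to $\|V\|_{H^k}^2$. We use Moser's composition estimate and the commutator estimate [17]
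$$
\|[X^I,p_1]p_2\|_{L^2}\le C_k\big(\|\partial p_1\|_\infty\|p_2\|_{H^{k-1}}+\|p_2\|_\infty\|\partial p_1\|_{H^{k-1}}\big),\qquad |I|\le k. \tag{20}
$$

*The range $s\le s_c$.* Subtract from (16) the equation for $\bar U$. The right side becomes $\mathcal L(s)V+\mathcal N$. Here $\mathcal L$ is a bounded matrix that is constant in space, and
$$
\|\mathcal N\|_{H^k}\le C_k\|V\|_\infty\|V\|_{H^k}.
$$
Apply $X^I$, pair with $PX^IV$, and integrate by parts. Since $A^i(\bar U)=0$, the transport terms and their commutators contribute at most $C_k\delta\|V\|_{C^1}\mathcal E^2$. By (16) and Lemma 2,
$$
\partial_sP(U)=\partial_sP(\bar U)+O(t^{-\kappa}+\delta\Lambda t^{-\kappa/2}).
$$
Therefore
$$
\partial_s\mathcal E\le\big[A_0+C_k(t^{-\kappa}+\delta\Lambda t^{-\kappa/2})\big]\mathcal E. \tag{21}
$$
The constant $A_0$ comes only from $\mathcal L$ and $\partial_sP(\bar U)$. *It depends on neither $k$ nor $B$.*

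*The range $s\ge s_c$.* Now $\mathcal G$ is unbounded. With $\mathbf l_1=e^{-\hat\psi}\mathbf l$, the difference of the relaxation terms is
$$
-\bar{\mathcal G}\,\hat y\,\mathbf l_1(U)-\bar{\mathcal G}\bar y\,\big[\mathbf l_1(U)-\mathbf l_1(\bar U)\big].
$$
By (14), $\bar{\mathcal G}\bar y$ is bounded, so the second part is treated as before.

In the first part, let $X^I$ fall entirely on $\hat y$. The contribution to $\partial_s\mathcal E^2$ is a negative multiple of $(X^I\hat y)^2$, by the property of $P\mathbf l$ stated after (16). We discard it. The commutator is bounded by (20), using $e^s|\hat y|\le Ct^{-\kappa}$.

With $\mathcal Y=\|\hat y\|_{H^{k-1}}$, and after enlarging $A_0$ by an amount that depends only on $\bar U$, we obtain
$$
\partial_s\mathcal E\le\big[A_0+C_k(t^{-\kappa}+\delta\Lambda t^{-\kappa/2})\big]\mathcal E+C_k\Lambda t_*^{-\kappa/2}e^s\mathcal Y . \tag{22}
$$

Next, treat the $y$ component of (16) as an ordinary differential equation with values in $H^{k-1}$. Its transport term is bounded in that norm by $C_k\mathcal E$, and the $y$ component of $\mathbf l_1$ is positive. Hence (20) gives
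$$
\partial_s\mathcal Y\le-\big(c-C_k\Lambda t_*^{-\kappa/2}\big)e^s\mathcal Y+C_k\mathcal E. \tag{23}
$$

Choose $\vartheta\le1$ with $\vartheta C_k\le1$. Then take $\rho_*$ so small that $C_k\Lambda t_*^{-\kappa/2}\le\vartheta c/2$. In the derivative of $\mathcal E+\vartheta\mathcal Y$, the terms containing $e^s\mathcal Y$ now have a nonpositive sum. So $\mathcal E+\vartheta\mathcal Y$ satisfies (21), with $A_0+1$ in place of $A_0$.

*Conclusion of the proof.* The terms of (21) that depend on $k$ are integrable in $s$. For $\delta\Lambda\le1$ it follows that
$$
\|V\|_{H^k}\le C_kt^{A_0+1}.
$$
We interpolate between this bound and Lemma 2, using $H^k\subset C^{k-2}$. With $\chi=1/(k-2)$,
$$
\|\partial U\|_\infty\le C_k\|V\|_\infty^{1-\chi}\|V\|_{H^k}^{\chi}\le C'\,t^{-\kappa+\chi(A_0+1+\kappa)} .
$$
Fix $k$ so that $\chi(A_0+1+\kappa)\le\kappa/2$. This choice does not involve $B$.

The constant $C'$ does not depend on $\Lambda$, and we may assume that $C'\ge1$ and that it bounds $|\partial U|$ at $t=1$. Set $\Lambda=2C'$, and then choose $\delta_0$ and $\rho_0$ small enough for the steps above. Assumption (17) is improved by a factor of two. The development therefore extends to $t_1$ and satisfies (15). ∎

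## VI. Entropy production

We first read off the expansion history. Define the local Jordan scale factor by $a^3=e^{-3\psi}\sqrt{\det g_t}$. By (8), its deceleration parameter is
$$
q=-\frac1{1-bz}\Big(1-\epsilon-\frac{b\Omega j}{1-bz}\Big)+O(\Delta)=\bar q+O(t^{-\kappa}).
$$
We have $\bar q=1/N-1<0$ for $t\le t_*$, and $\bar q\to1$ afterwards. Thus every region inflates, and every region later decelerates.

Between a fixed initial time and $t_*$, each region expands by
$$
Z=N(1-m)\ln(1/\rho_*)+O(1)
$$
e-folds. The ratio ${}^{(3)}\!R_{ab}/H^2$ is $O(t^{-\kappa})$ up to $t_1$. The universe therefore looks flat whatever its topology, and no field is needed to cancel the curvature.

Let $S(t)$ be the flux of the current (5) through the slice of constant $t$. In Einstein-frame variables,
$$
S(t)=\int_{\mathcal M}\frac{4\tilde\rho}{3\tilde T}(1-y^2)\,u^0\,d\mathrm{vol}_t .
$$
The volume element equals that of the barred solution times $e^{3\zeta}$, with the two normalized to agree at $t=1$, where
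$$
\zeta(t)=\int_1^t(h-\bar h)\,\frac{dt}t .
$$

Fix the data. For $t\le e^{-s_c}t_*$ the solution does not depend on $\rho_*$. By (15), there is then a bounded function $\zeta_\infty$ on $\mathcal M$, independent of $\rho_*$, such that $\zeta=\zeta_\infty+O(t_*^{-\kappa})$ for $t_*\le t\le t_1$. On the same interval, the integrand of $S$ equals its barred value up to a relative error $O(t_*^{-\kappa})$.

For the barred solution, the comoving entropy during inflation is proportional to
$$
a^3\rho^{3/4}\propto\rho^{\,3/4-3N(1-m)} .
$$
Afterwards, by (5), its logarithm grows at the rate $2\bar{\mathcal G}\bar y^2/(1-\bar y^2)$ per unit $s$. This rate does not depend on $\rho_*$, and it is $O(e^{-s})$ by (14). Combining these facts gives, for $t_*\le t\le t_1$,
$$
\boxed{\;\frac{S(t)}{S(1)}=C_S\,\rho_*^{-\left[3N(1-m)-\frac34\right]}\Big[1+O\big(t_*^{-\kappa}+t_*/t\big)\Big]\;} \tag{24}
$$
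The constant $C_S$ depends on the data but not on $\rho_*$. It lies between two positive bounds fixed by $B$.

The entropy thus saturates at a finite value in the radiation era, with
$$
\ln\frac{S}{S(1)}=3y_*Z+O(1).
$$
The exponent in (24) is the one found in [6] for a single FRW solution stopped by hand. Here it holds for an open set of inhomogeneous universes that end inflation dynamically. For all small enough $\rho_*$ the gain exceeds $10^{88}$. At leading order, that value corresponds to $Z\simeq68/y_*$.

## VII. Conclusions

The full Israel–Stewart equation with $\xi=\frac23\rho\tau$ gives a causal history that runs from thermal equilibrium, through inflation, to a radiation era with a constant gravitational coupling. This happens on every closed oriented three-manifold, for long-wavelength inhomogeneities of any amplitude, and with bounds that are uniform in the number of e-folds. The entropy produced is given by (24).

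The result has three limitations. The constants $\delta_0$, $\rho_0$ and $C$ have not been computed, so the figure $68/y_*$ is only a leading-order estimate. As in all models of viscous inflation, Eq. (2) is used far from equilibrium, where it is phenomenological [2], and the law (6) is an assumption. Finally, we have not addressed the spectrum of primordial fluctuations or the evolution after horizon re-entry.
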